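\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\EG{{\rm EG}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Large blocks without long Berge cycles, exact bounds for all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi, Kostochka and Luo found, for all $n$ and all $k\ge r+4$, the largest size of an $n$-vertex $r$-uniform hypergraph whose Berge cycles are all shorter than $k$. Their extremal hypergraphs avoid long cycles for a trivial reason: every block has fewer than $k$ vertices.

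We strengthen their theorem in its whole range by determining the exact maximum for hypergraphs that have a block with at least $k$ vertices. We also determine the maximum for $2$-connected hypergraphs for all $n\ge k\ge 2r+1$. This analogue of Kopylov's theorem was known only for large $n$ and $k\ge 2r+2$.

\medskip\noindent
{\bf Mathematics Subject Classification:} 05C65, 05C38, 05C35.\\
{\bf Keywords:} Berge cycles, $2$-connected hypergraphs, stability.
\end{abstract}

\section{Definitions, blocks of a hypergraph}

A {\em hypergraph} may have repeated edges, and its edges may have any sizes, each at least $2$. The term {\em $r$-graph} is reserved for a family of distinct $r$-sets. We write $|\cH|$ for the number of edges of $\cH$, $\cH[W]$ for the family of edges inside $W$, and $\partial_2\cH$ for the graph formed by the pairs that are covered by edges.

\begin{definition}
The {\bf incidence graph} $\Gamma(\cH)$ has the vertices and the edges of $\cH$ as its {\bf nodes}, each edge being joined to its vertices. A {\bf Berge path} is a path $v_1e_1v_2\dots e_{m-1}v_m$ in $\Gamma(\cH)$ whose ends are vertices. By its vertices we mean only $v_1,\dots,v_m$. A {\bf Berge cycle} of length $\ell$ is a cycle in $\Gamma(\cH)$ with $2\ell$ nodes. The largest length of a Berge cycle is denoted by $c(\cH)$.
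\end{definition}

\begin{definition}
A hypergraph is {\bf $2$-connected} if its incidence graph is. A {\bf block} of $\cH$ is a block of $\Gamma(\cH)$, and its {\bf order} is the number of vertices of $\cH$ in it.
\end{definition}

Unless stated otherwise, $r\ge3$ and $n\ge k\ge r+4$. We put
\[ t:=\left\lfloor \frac{k-1}2\right\rfloor,\qquad N:=n-k+2,\qquad \lambda:=\binom t{r-1}. \]

\section{$2$-connected graphs with no long cycles}

By a theorem of Erd\H os and Gallai~\cite{EG}, an $n$-vertex graph $G$ with $c(G)<k$ has at most $(k-1)(n-1)/2$ edges. Kopylov~\cite{Kop} strengthened this by finding the maximum for $2$-connected graphs. It is attained by the following graph, with $a=2$ or $a=t$.

\begin{const}
For $2\le a\le t$, take a clique on $k-a$ vertices and a set $A$ of $a$ of its vertices. The graph $H_{n,k,a}$ is obtained by adding $n-k+a$ new vertices, each with neighborhood $A$. Its cycles have length less than $k$.
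\end{const}

We will use Kopylov's theorem in its structural form.

\begin{thm}[Kopylov~\cite{Kop}; see~{\cite[Section 5]{FKL2}}]\label{kop}
Let $n\ge k\ge5$, and let $G$ be a $2$-connected $n$-vertex graph with $c(G)<k$. Then for some $2\le a\le t$ one can delete vertices one at a time, each having degree at most $a$ when it is deleted, until $k-a$ vertices remain.
\end{thm}

\section{Main results: large blocks with no long Berge cycles}

Write $\EG_r(n,k)$ for the largest size of an $n$-vertex $r$-graph $\cH$ with $c(\cH)<k$. For $s=p(k-2)+m$ with $p\ge 0$ and $1\le m\le k-2$, let
\[ f_r(s,k):=p\binom{k-1}r+\begin{cases} m-1&\text{if } m\le r,\\[2pt] \binom mr&\text{if } m\ge r+1.\end{cases} \]

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL2}]\label{fkl}
If $r\ge3$ and $n\ge k\ge r+4$, then $\EG_r(n,k)=f_r(n,k)$.
\end{thm}

For smaller $k$ see~\cite{FKL1,EGMSTZ,GLSZ,KL}. The extremal $r$-graphs are also described in~\cite{FKL2}, and all their blocks have order less than $k$. Every $r$-graph with this property satisfies $c(\cH)<k$, so the real restriction concerns the remaining ones. Let $\EG^*_r(n,k)$ be the largest size of an $n$-vertex $r$-graph $\cH$ with $c(\cH)<k$ that has a block of order at least $k$. Define
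\[ f_r^*(n,k):=\binom{k-2}r+2+f_r(n-k+1,k),\qquad h_r(n,k):=\binom{k-t}r+(n-k+t)\binom t{r-1}. \]

\begin{thm}\label{mainA}
Let $r\ge3$ and $n\ge k\ge r+4$. If $r\ge4$ or $k\ge17$, then
\[ \EG_r^*(n,k)=f^*_r(n,k). \]
If $r=3$ and $k\le16$, then $\EG^*_3(n,k)$ is the largest of $f^*_3(n,k)$ and the numbers $h_3(b,k)+f_3(n-b+1,k)$ with $k\le b\le n$. In all cases $\EG^*_r(n,k)<f_r(n,k)$.
\end{thm}

This is a sharp stability version of Theorem~\ref{fkl}, whose bound we recover in the proof. Since $f_r(n,k)=\binom{k-1}r+f_r(n-k+2,k)$, the gap satisfies
\begin{equation}\label{gap}
f_r(n,k)-f_r^*(n,k)\ge\binom{k-2}{r-1}-1 .
\end{equation}
The corresponding saving in~\cite[Lemma 7.1]{FKL2}, for a large block of an auxiliary graph, is $\binom r2$.

Next, let $\EG^{\rm 2c}_r(n,k)$ be the largest size of a $2$-connected $n$-vertex $r$-graph $\cH$ with $c(\cH)<k$. For $k\ge4r$, F\"uredi, Kostochka and Luo~\cite{FKL3} bounded it by $\max\{h_r(n,k),\binom{k-2}r+2N\}$, and deduced that it equals $h_r(n,k)$ for large $n$. Zhao, Gerbner and Zhou~\cite{ZGZ} extended the latter statement to $k\ge2r+2$. Li and Luo~\cite{LL} point out that no exact result is known for $k\le 2r+1$. The case $n=k$ concerns hamiltonicity; see~\cite{WGZ} for related results under a minimum degree condition.

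Call $n$ {\em good} if $N\le r-1$ or $r-1$ divides $N$, and {\em bad} otherwise. Define
\[ \kappa_r(n,k):=\begin{cases}
\binom{k-2}r+2\left\lceil \frac N{r-1}\right\rceil &\text{if $n$ is good},\\[5pt]
\binom{k-3}3+3(N+1)&\text{if $n$ is bad and } r=3,\\[5pt]
\binom{k-3}r+\max\left\{4,\ 2\left\lfloor\frac{N+1}{r-2}\right\rfloor,\ 3\left\lfloor\frac{N+1}{r-1}\right\rfloor\right\}&\text{if $n$ is bad and } r\ge4 .
\end{cases} \]

\begin{thm}\label{mainB}
Let $r\ge3$ and $n\ge k\ge2r+1$. Then
\[ \EG^{\rm 2c}_r(n,k)=\max\{h_r(n,k),\ \kappa_r(n,k)\}. \]
\end{thm}

In contrast to graphs, the answer is not monotone in $n$. For $r=4$, $k=9$ and $n=9,\dots,13$ it is $37,37,29,33,39$. For $k\le2r$ we find $\EG_r^{\rm 2c}(n,k)$ only in a limited range (see the remark at the end of Section~\ref{sec:proof}).

{\em The paper is organized as follows.}\\
The lower bounds are in Section~\ref{sec:const}. Section~\ref{sec:pairs} turns a $2$-connected hypergraph into a $2$-connected graph. Section~\ref{sec:paths} bounds the number of edges in terms of the clique number of a closure, and Section~\ref{sec:ears} treats the two largest clique numbers exactly. Section~\ref{sec:ineq} contains the calculations, and the proofs are completed in Section~\ref{sec:proof}.

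\section{Constructions}\label{sec:const}

A complete $r$-graph on at least $r+1$ vertices is $2$-connected.

\begin{const}\label{c1}
For $r\le a\le t$, let $\cH_{n,k,a}$ consist of the $r$-cliques of $H_{n,k,a}$.
\end{const}

We have $c(\cH_{n,k,a})<k$. This $r$-graph is a union of complete $r$-graphs on at least $r+1$ vertices, all containing $A$, so it is $2$-connected. (This includes $k=2r+1$, contrary to a remark in~\cite{ZGZ}.) It has $h_r(n,k)$ edges if $a=t$, and $\binom{k-3}3+3(N+1)$ edges if $a=r=3$.

Given a set $Q$, call the vertices outside $Q$ {\em outer}. The {\em trace} of an edge $e$ is $e\cap Q$, and its {\em outer part} is $e^\circ:=e\setminus Q$. A {\em twin} is a pair of distinct $r$-sets that have nonempty traces and the same outer part, of size at least $2$. If these outer vertices lie in no further edge, then a Berge cycle of length at least $3$ contains at most one of them. Adding a twin with new outer vertices to a $2$-connected hypergraph keeps it $2$-connected. In the next two constructions, different twins have disjoint outer parts.

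\begin{const}\label{c2}
Let $n$ be good. Take the complete $r$-graph on a $(k-2)$-set $Q$. If $N\le r-1$, add one twin with $N$ outer vertices. Otherwise fix $x,y\in Q$ and add $N/(r-1)$ twins with traces $\{x\}$ and $\{y\}$.
\end{const}

A Berge cycle with outer vertices in two twins has length $4$. So we obtain a $2$-connected $r$-graph with $\kappa_r(n,k)$ edges and no Berge cycle of length at least $k$.

\begin{const}\label{c3}
Let $r\ge4$, let $n$ be bad, and put $M:=N+1\ge r+1$. Take the complete $r$-graph on a $(k-3)$-set $Q$, fix $x,y,z\in Q$, and cover the $M$ outer vertices in one of the following ways.

(a) If $M<2r-2$, use two twins.

(b) If $q:=\lfloor M/(r-2)\rfloor>\lfloor M/(r-1)\rfloor$, then $q(r-2)\le M<q(r-1)$. Use $q$ twins with traces inside $\{x,y,z\}$, each having $r-2$ or $r-1$ outer vertices.

(c) If $q:=\lfloor M/(r-1)\rfloor\ge2$, split the outer vertices into $q$ sets $S$ with $r-1\le|S|\le r-1+\lfloor r/2\rfloor$, and put three edges on each. If $|S|=r-1$, take $S+x$, $S+y$ and $S-w+x+y$, where $w\in S$. If $|S|\ge r$, take $(S\setminus S_1)+x$, $(S\setminus S_2)+y$ and $S\setminus S_3$, where $S_1,S_2,S_3$ are disjoint subsets of $S$ of sizes $|S|-r+1$, $|S|-r+1$ and $|S|-r$.
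\end{const}

In each case the $r$-graph is $2$-connected, and a Berge cycle with more than two outer vertices has length at most $6$. The best available option has $\kappa_r(n,k)$ edges. This proves the lower bound in Theorem~\ref{mainB}.

\begin{const}\label{c4}
Start with a $b$-vertex $r$-graph that is either Construction~\ref{c2} with $b=k$, or $\cH_{b,k,t}$ with $t\ge r$ and $k\le b\le n$. Let $R$ be an $(r-1)$-subset of $Q$ or of $A$, respectively. Write $n-b+1=p(k-2)+m$ with $1\le m\le k-2$. Attach $p$ complete $r$-graphs of order $k-1$ at a single vertex. If $m\ge r+1$, attach a complete $r$-graph of order $m$ there too. Otherwise add $m-1$ new vertices $w$ and the edges $R+w$.
\end{const}

The edges $R+w$ create no long cycle. Indeed, $w$ has degree $1$; in the first case a long cycle would still need both outer vertices of the twin, and in the second case it would give a long cycle in $H_{b,k,t}$. We have added $f_r(n-b+1,k)$ edges, which proves the lower bound in Theorem~\ref{mainA}.

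\section{Representative pairs in $2$-connected hypergraphs}\label{sec:pairs}

We need two facts from~\cite{FKL1}; see also~\cite[Section 5]{FKL2}. The first one comes from a maximum system of distinct representative pairs and Hall's theorem.

\begin{lem}[F\"uredi, Kostochka and Luo]\label{sdrp}
{\rm (i)} Every $r$-graph has a partition $\cA\cup\cB$ with two properties. One can choose distinct pairs, one inside each edge of $\cA$, none of them in $\partial_2\cB$. One can choose distinct edges of $\cB$, one containing each pair of $\partial_2\cB$.

{\rm (ii)} If $\cB$ is an $r$-graph on $w\ge r+2$ vertices, then $|\cB|$ plus the number of pairs outside $\partial_2\cB$ is at most $\binom wr$.
\end{lem}

Replacing edges by pairs may destroy $2$-connectivity. We avoid this by shrinking edges and gluing vertices, an idea from~\cite{FKL3}. Here we also add new vertices, so that neither vertices nor edges are lost.

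\begin{definition}
A {\bf marked triple} $(\cG,\cA,\cB)$ consists of
\begin{itemize}
\item a $2$-connected $n$-vertex hypergraph $\cG$ with $c(\cG)<k$;
\item an $r$-graph $\cB$ such that every pair of $\partial_2\cB$ is an edge of $\cG$;
\item a family $\cA\subseteq\cG$ with a pair, the {\bf mark}, chosen inside each member, the marks being distinct and not in $\partial_2\cB$.
\end{itemize}
It is {\bf sparse} if there is no nonempty $\cB_0\subseteq\cB$ such that $\partial_2\cB_0$ has at most $k-2$ vertices and minimum degree at least $t+1$.
\end{definition}

\begin{lem}\label{reduce}
For every sparse marked triple there is another one, with the same $n$ and at least as large a value of $|\cA|+|\cB|$, in which all edges of $\cG$ have size $2$.
\end{lem}

\begin{proof}
It suffices to decrease the number of edges of size at least $3$. Let $f$ be such an edge, and let $\Gamma:=\Gamma(\cG)-f$, a connected graph. If $\Gamma$ is $2$-connected, shrink $f$ to a pair (to its mark, if it has one).

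Otherwise let $L_1,\dots,L_d$ be the end-blocks of $\Gamma$, where $d\ge2$, and let $c_i$ be the cut node in $L_i$. As $\cG$ is $2$-connected, $f$ has a vertex $z_i$ in $L_i-c_i$. The pairs inside a member of $\cB$ form a $2$-connected graph, so
\begin{equation}\label{blue}
\text{every member of $\cB$ that contains $z_i$ is contained in $L_i$.}
\end{equation}
Call the mark of an edge other than $f$ {\em crossing} if it joins some $z_i$ to a vertex outside $L_i-c_i$. For each $i$ there is at most one such mark: it is $z_ic_i$ if $c_i$ is a vertex, and it is the mark of $c_i$ if $c_i$ is an edge.

\medskip
{\bf Case 1:} $d=2$. Shrinking $f$ to $z_1z_2$ preserves $2$-connectivity, and $z_1z_2\notin\partial_2\cB$ by~\eqref{blue}. So this pair can serve as the mark of $f$, unless it is the mark of another edge. In that event the other edge is $c_1=c_2$, and $\Gamma=L_1\cup L_2$. Then we use a third vertex of $f$ in place of $z_1$ or $z_2$.

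\medskip
{\bf Case 2:} $d\ge3$. If possible, number the blocks so that $c_1$ is a vertex or an edge of size $2$. If $c_1$ is an edge of size $2$, then it contains $z_1$, and we let $c$ be its other vertex. Otherwise let $c:=c_1$. In both situations $c$ is a cut node of $\Gamma$ that separates $z_1$ from $z_2,\dots,z_d$.

Delete $f$ and identify $z_1,\dots,z_d$ into one vertex $z$. Add new vertices $w_2,\dots,w_d$ and the edges $zw_i$. If $c$ is a vertex, add the edges $w_ic$. If $c$ is an edge, put $w_2,\dots,w_d$ into it. We still have $n$ vertices, and fewer edges of size at least $3$. We check the remaining properties in turn.

{\em Connectivity.} The new incidence graph is obtained by contracting $f,z_1,\dots,z_d$ and adding paths from $z$ to $c$. Since $\Gamma-\{z_1,\dots,z_d\}$ is connected, it is $2$-connected.

{\em Cycles.} A Berge cycle with no $w_i$ gives one in $\cG$ that is at least as long, using $f$ if necessary. A Berge cycle with two of the $w_i$ has length at most $4$. If a Berge cycle has exactly one $w_i$, then the rest of it is a path in $\Gamma$ from some $z_j$ to $c$. Continue this path to a vertex $z_{j'}$ that $c$ separates from $z_j$, and close it with $f$. The resulting Berge cycle of $\cG$ is at least as long.

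{\em The family $\cB$.} By~\eqref{blue}, its members remain distinct $r$-sets. Suppose that a subfamily $\cB_0$ now violates sparseness, and let $K:=\partial_2\cB_0$. Then $z\in V(K)$, and $K-z$ has at most $2t-1$ vertices and minimum degree at least $t$. So $K-z$ is $2$-connected, and it lies in one block of $\Gamma$. Each member of $\cB_0$ through $z$ has two vertices in $K-z$, so by~\eqref{blue} all these members come from the same $z_i$. Thus the original triple was not sparse, a contradiction.

{\em Marks.} Discard the mark of $f$ and the crossing marks, at most $d+1$ in all. The other marks remain distinct and, by~\eqref{blue}, outside $\partial_2\cB$. If $c$ is a vertex, mark the $2d-2\ge d+1$ new edges, and we are done.

If $c$ is an edge, then all $c_i$ are edges. Mark the $d-1$ new edges, and give $c$ the mark $w_2w_3$. Now only $f$ and the edges $c_i\ne c_1$ may have become unmarked. These are at most $d-1$ edges, unless $c_1,\dots,c_d$ are distinct. In that event $c_2$ may keep its mark: if this mark is crossing, then it is $z_2v$ with $v$ in none of the $L_j$, so $zv$ is neither in $\partial_2\cB$ nor another mark.
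\end{proof}

\begin{lem}\label{sparse}
Let $k\ge2r+2$, and let $(\cG,\cA,\cB)$ be a sparse marked triple. Then $|\cA|+|\cB|\le h_r(n,k)$, or else $N\le r/2$ and $|\cA|+|\cB|\le\binom{k-2}r$.
\end{lem}

\begin{proof}
By Lemma~\ref{reduce} we may assume that all edges of $\cG$ have size $2$. Apply Theorem~\ref{kop} to the underlying simple graph. Each of the $n-k+a$ deletions destroys at most
\[ \mu(a):=\max_{0\le q\le a}\left\{\binom q{r-1}+a-q\right\}=\max\left\{a,\binom a{r-1}\right\} \]
marks and members of $\cB$.

We go on deleting vertices. When a set $S$ of $j\le k-2$ vertices remains, sparseness gives a vertex of $S$ with $q\le t$ neighbors in $\partial_2(\cB[S])$. Its deletion destroys at most $\binom q{r-1}+j-1-q\le\lambda+j-1-t$ marks and members of $\cB$; here we use convexity and $\lambda\ge t$. When $k-t\ge r+2$ vertices remain, we apply Lemma~\ref{sdrp}(ii). Altogether,
\[ |\cA|+|\cB|\le h_r(n,k)+\sum_{j=k-t+1}^{k-a}(j-1-t)-(n-k+a)(\lambda-\mu(a)). \]
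The sum is at most $2+3+\dots+(t-a+1)\le(t-a)(t+1)/2$. The function $\mu$ is convex, with $\mu(2)=2$ and $\mu(t)=\lambda$. Hence
\[ |\cA|+|\cB|\le h_r(n,k)+(t-a)\left(\frac{t+1}2-N\,\frac{\lambda-2}{t-2}\right). \]
If $t>r$, then $\lambda\ge\binom t2$, and the last factor is negative because $N\ge2$. If $t=r$, then $k=2r+2$, and this factor is positive only when $N\le r/2$. In that case $r\ge4$, and the right-hand side is at most
$\binom{r+2}2+r(\frac{3r}2-2)+\frac{(r-2)(r+1)}2<\frac52r^2<\binom{2r}r$.
\end{proof}

\section{Longest paths and the closure}\label{sec:paths}

Let $P=v_1e_1\dots e_{m-1}v_m$ be a Berge path. An edge is {\em free} if it is not one of the $e_i$. A {\em chord} at an end of $P$ is a free edge that contains this end and lies inside $\{v_1,\dots,v_m\}$. If some chord at $v_1$ contains $v_2$ and $e_1\subseteq\{v_1,\dots,v_m\}$, then we count $e_1$ as a chord at $v_1$ too. Put
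\begin{align*}
I(P)&:=\{i>1:\ v_i\text{ lies in a chord at $v_1$, or } v_1\in e_{i-1}\},\\
J(P)&:=\{j<m:\ v_j\text{ lies in a chord at }v_m\}.
\end{align*}
The next lemma adapts the path lemma of~\cite{Kop}. The two ends are deliberately treated differently.

\begin{lem}\label{cycle}
If $P$ is a Berge path with $m$ vertices in a $2$-connected hypergraph $\cG$ and $J(P)\ne\emptyset$, then $c(\cG)\ge\min\{m,|I(P)|+|J(P)|\}$.
\end{lem}

\begin{proof}
Write $I=I(P)$ and $J=J(P)$. We may assume that $1\notin J$, since otherwise a chord closes $P$ into a cycle. Each cycle below uses at most one chord at $v_1$. If this chord is $e_1$, then the step of $P$ between $v_1$ and $v_2$ is made with a free chord instead.

Suppose first that $j<i$ for some $j\in J$ and $i\in I$, and take $i-j$ minimum. Then there is a Berge cycle with vertices $v_1,\dots,v_j,v_m,v_{m-1},\dots,v_i$. If $i=j+1$, its length is $m$. Otherwise it contains the $|I|+|J|$ distinct vertices $v_m$, $v_{j'}$ ($j'\in J$) and $v_{i'-1}$ ($i'\in I-i$).

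Now let $\max I\le\ell:=\min J$. The {\em target} of $i\in I$ is $v_i$ if $v_i$ lies in a chord at $v_1$, and is $e_{i-1}$ otherwise. Let $\tau$ be the last target on $P$. Let $P_1$ be the part of $P$ from $v_1$ to $\tau$, and $P_2$ the part from $v_\ell$ to $v_m$. Apply the augmenting form of Menger's theorem~\cite[Section 3.3]{Die} to the part of $P$ from $\tau$ to $v_\ell$. It gives two disjoint $P_1$--$P_2$ paths in $\Gamma(\cG)$ whose ends in $P_1$ are $\tau$ and some $p$, and whose ends in $P_2$ are $v_\ell$ and some $q$. (If $\tau=v_\ell$, one of them is a single node.) They avoid all chords, since the neighbors of a chord lie all in $P_1$ or all in $P_2$.

Let $R_1$ go from $p$ back along $P$ to $v_1$, jump to the first target after $p$, and follow $P$ to $\tau$. If the target of $i$ is not after $p$, then $R_1$ contains $v_{i-1}$, which is before $p$. If it is after $p$, then $R_1$ contains $v_i$, unless this target is $\tau$ and is an edge. So $R_1$ has at least $|I|-1$ vertices outside $P_2$, whether $\tau$ is a vertex or an edge.

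In the same way we get a path $R_2$ from $q$ to $v_\ell$ that contains $v_m$ and all $v_j$ with $j\in J$. The four paths form a Berge cycle of length at least $|I|+|J|$.
\end{proof}

To find a path with large $I(P)$ we use P\'osa's rotations~\cite{Posa}, which were applied to Berge paths in~\cite{DGMT}, and we assign edges to vertices by Hall's theorem, as in~\cite{EGMSTZ}. Let
\[ \gamma(a):=\max\left\{2,\binom a{r-1}\right\}. \]
Note that $\gamma(a)-1>\binom{a-1}{r-1}$ for all $a\ge1$.

\begin{lem}\label{own}
Let a hypergraph $\cG$ contain an $r$-graph $\cH$. Let $W\subseteq V(\cG)$, $y\in V(\cG)$ and $\cF\subseteq\cG$. Let $\cP$ be the family of longest Berge paths among those that start in $W$, end at $y$, and use no edge of $\cF$. Let $X$ be the set of their first vertices. Suppose that $X\ne\emptyset$, that no edge of $\cF$ meets $X$, and that every nonempty $S\subseteq X$ meets more than $\gamma(a)|S|$ edges of $\cH[W]$. Then some $P\in\cP$ satisfies

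{\rm (i)} $|I(P)|\ge a+1$, and

{\rm (ii)} $|I(P)|\ge r+1$, or the first vertex of $P$ lies in two free edges of $\cH[W]$.
\end{lem}

\begin{proof}
By Hall's theorem we can let each $x\in X$ {\em own} $\gamma(a)$ edges of $\cH[W]$ containing $x$, so that no edge has two owners. Every nonempty $S\subseteq X$ meets an edge of $\cH[W]$ that no vertex of $S$ owns. Using this repeatedly, order $X$ as $x_1,x_2,\dots$ so that each $x_i$ lies in a {\em spare} edge of $\cH[W]$, one that none of $x_i,x_{i+1},\dots$ owns.

The {\em weight} of a path is the sum of $i$ over all pairs $(x_i,e)$ such that $x_i$ owns $e$ and the two are consecutive on the path. Take $P=v_1e_1\dots v_m\in\cP$ of maximum weight. Let $x:=v_1$, and let $f$ be the spare edge of $x$. Since $P$ is longest, every free edge of $\cH[W]$ through $x$ is a chord.

Suppose that $e_j\subseteq W$, and that $h$ contains $x$ and $v_{j+1}$ and is either $e_j$ or free. Then the {\em rotation}
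\begin{equation}\label{rot}
v_je_{j-1}\dots e_1v_1\,h\,v_{j+1}\dots v_m
\end{equation}
belongs to $\cP$. Its weight is larger than that of $P$ if $j\ge2$ and $x$ owns $h=e_j$. It is also larger if $e_j=f$ and $h$ is a free edge owned by $x$, because an owner of $f$ must precede $x$. Therefore all edges owned by $x$ are free, except possibly $e_1$, and
\begin{equation}\label{spare}
\text{if $f=e_j$, then $v_{j+1}$ lies in no free edge owned by $x$.}
\end{equation}
Let $Z$ be the set of vertices other than $x$ in the free edges owned by $x$. There are at least $\gamma(a)-1$ such edges, so $|Z|\ge\max\{a,r-1\}$.

Suppose that $x$ owns $e_1$ and $v_2\notin Z$. As $2\in I(P)$, (i) holds. If $f$ is free, then (ii) holds. If $f=e_j$, then $j\ge2$, and by~\eqref{spare} the index $j+1$ is yet another element of $I(P)$, so again (ii) holds.

In the remaining case all edges owned by $x$ are chords, and~\eqref{spare} applies to all of them. Indeed, if $x$ owns $e_1$, then $e_1$ can be exchanged for a free edge owned by $x$ without changing the weight. If $f$ is free, then $x$ lies in more than $\gamma(a)$ chords from $\cH[W]$, at least two of them free, and (i) and (ii) follow. If $f=e_j$, then the edges owned by $x$ cover at least $\max\{a,r\}$ other vertices, and $v_{j+1}$ is not among them. So $|I(P)|\ge\max\{a,r\}+1$.
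\end{proof}

A block of an $r$-graph may contain only a part of some edges. This is the reason for the next definition.

\begin{definition}
A pair $(\cG,\cH)$ is {\bf admissible} if $\cG$ is a $2$-connected $n$-vertex hypergraph with $c(\cG)<k$, and $\cH\subseteq\cG$ is an $r$-graph.
\end{definition}

Fix an admissible pair, and split $\cH=\cA\cup\cB$ as in Lemma~\ref{sdrp}(i). For a graph $G$ on $V(\cG)$, let $\cG+G$ arise from $\cG$ by adding two copies of each edge of $G$. We have $c(\cG+\partial_2\cB)<k$. Indeed, in a long cycle the steps that use $\cB$ or the added edges are distinct pairs of $\partial_2\cB$, and they can all be made with distinct edges of $\cB$.

A {\em closure} of the pair is a maximal graph $G\supseteq\partial_2\cB$ with $c(\cG+G)<k$. By maximality, for distinct vertices $x$ and $y$,
\begin{equation}\label{closure}
xy\notin G\iff \text{$\cG+G$ has a Berge path from $x$ to $y$ with at least $k$ vertices.}
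\end{equation}
This saturation step is Kopylov's. Put
\[ u(a):=\binom{k-a}r+(n-k+a)\gamma(a),\qquad a_0:=\min\{t,\,k-r-1\}\ge3 . \]
If $k\ge2r+1$, then $a_0=t$ and $u(a_0)=h_r(n,k)$.

\begin{lem}\label{key}
Suppose that a closure $G$ of an admissible pair $(\cG,\cH)$ has clique number $k-a$. Then $a\ge2$. Moreover, $|\cH|\le u(\min\{a,a_0\})$, or else $N\le r/2$ and $|\cH|\le\binom{k-2}r$.
\end{lem}

\begin{proof}
All paths are taken in $\cG+G$. If $G$ had a clique with $k-1$ vertices, then two paths to it from a further vertex would give a Berge cycle of length at least $k$. So $a\ge2$.

\medskip
{\bf Case 1:} $a\le a_0$. Let $Q$ be a maximum clique, and suppose that $|\cH|>u(a)$. Take a minimal $W\supseteq Q$ with $|\cH[W]|>\binom{k-a}r+\gamma(a)|W\setminus Q|$. Then $W\ne Q$, and every nonempty $S\subseteq W\setminus Q$ meets more than $\gamma(a)|S|$ edges of $\cH[W]$.

Take a longest Berge path that starts in $W$ and ends in $Q$, say at $y$. By~\eqref{closure} it has at least $k$ vertices, and no such longest path starts in $Q$. So Lemma~\ref{own} with $\cF=\emptyset$ gives such a path $P$ with $|I(P)|\ge a+1$. It contains all of $Q$, since it cannot be extended at $y$. Hence $|J(P)|\ge k-a-1$, and Lemma~\ref{cycle} gives a contradiction.

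\medskip
{\bf Case 2:} $a>a_0$ and $k\ge2r+2$. Suppose that $G$ has a subgraph $K$ of minimum degree at least $t+1$. As $k-a<t+2$, the set $V(K)$ is not a clique. So a longest Berge path $P$ with both ends in $V(K)$ has at least $k$ vertices. It satisfies $|I(P)|,|J(P)|\ge t+1$, contrary to Lemma~\ref{cycle}. Thus $(\cG+G,\cA,\cB)$ is a sparse marked triple, and Lemma~\ref{sparse} applies.

\medskip
{\bf Case 3:} $a>a_0$ and $k\le2r+1$. Now the clique number is at most $r$. Let $d:=r$ if $k=2r+1$, and $d:=r-1$ otherwise. Put $\psi(w):=r+1+\gamma(d)(w-r-1)$, so that $\psi(n)=u(a_0)$. Suppose that $|\cH|>\psi(n)$, and take a minimal $W$ with $|W|\ge d$ and $|\cH[W]|>\psi(|W|)$. Since $\binom wr\le\psi(w)$ for $d\le w\le r+1$, we have $|W|\ge r+2$. By minimality,
\begin{equation}\label{expand}
\text{every nonempty $S\subseteq W$ with $|W\setminus S|\ge d$ meets more than $\gamma(d)|S|$ edges of $\cH[W]$.}
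\end{equation}
Call a longest Berge path with both ends in $W$ {\em optimal}. By~\eqref{closure}, optimal paths have at least $k$ vertices. Over all of them, choose an end $y$ whose family $\cF$ of free edges of $\cH[W]$ through $y$ is as large as possible.

We claim that $|\cF|\ge d-r+2$. Suppose not. Fix an optimal path $P_0$, and apply the rotations~\eqref{rot} with $h=e_j\in\cH[W]$ repeatedly in all possible ways. This does not change the set of free edges. Let $X_0$ be the set of first vertices that occur.

The two neighbors of an edge on the path change only in a rotation at this edge, and the first such rotation makes one of them the first vertex. So every edge of $P_0$ that lies in $\cH[W]$ and meets $X_0$ is next to a vertex of $X_0$ on $P_0$. There are at most $2|X_0|$ such edges. Hence $X_0$ meets at most $(d-r+3)|X_0|\le\gamma(d)|X_0|$ edges of $\cH[W]$, and~\eqref{expand} gives $|X_0|\ge|W|-r+1$. Any $|W|-r+1$ vertices of $X_0$ meet all edges of $\cH[W]$, and at most $|W|-1$ of these edges are on $P_0$. Thus
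\[ |\cH[W]|\le|W|-1+(d-r+1)(|W|-r+1)\le\psi(|W|), \]
a contradiction that proves the claim.

So $\cF$ covers at least $d$ vertices besides $y$. None of them is the first vertex of an optimal path that ends at $y$ and avoids $\cF$, as that would give a long cycle. By~\eqref{expand}, Lemma~\ref{own} applies with $d$ in place of $a$. Let $P$ be the path that it gives. The edges of $\cF$ are chords of $P$ at $y$.

If $|\cF|\ge2$, then $|I(P)|+|J(P)|\ge(d+1)+r\ge k$. If $|\cF|=1$, then $k\le2r$, and Lemma~\ref{own}(ii) and the choice of $y$ give $|I(P)|+|J(P)|\ge(r+1)+(r-1)\ge k$. Both contradict Lemma~\ref{cycle}.
\end{proof}

\section{Edges outside a large clique}\label{sec:ears}

Let $(\cG,\cH)$ be admissible, and let $Q$ be a set of at least two vertices. We use the terms of Section~\ref{sec:const}. An {\em ear} (or {\em $Q$-ear}) is a Berge path in $\cG$ whose two ends are in $Q$ and whose other vertices are outer. Its {\em order} is the number of its outer vertices. By $2$-connectivity, every edge and every outer vertex lies on an ear.

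A {\em chain} is a path $e_1w_1e_2\dots w_{s-1}e_s$ in $\Gamma(\cG)$ in which all $w_i$ are outer vertices. If $e_1$ and $e_s$ have nonempty traces, then the chain extends to an ear of order $s-1$, unless both traces are the same singleton.

A {\em cluster} is a nonempty family $\cD\subseteq\cH\setminus\cH[Q]$ such that any two of its edges are joined by a chain in $\cD$, and each outer vertex covered by $\cD$ is covered at least twice. A cluster with only one outer vertex is a {\em star}. If $\cG=\cH$, then all degrees are at least $2$, so the maximal clusters partition both $\cH\setminus\cH[Q]$ and the outer vertices.

The edges of a star or a twin have distinct traces of equal size. Hence
\begin{equation}\label{ends}
\begin{gathered}
\text{if all ears of order $1$ in a star or a twin have the same pair of ends,}\\
\text{then it is a twin with $r-1$ outer vertices.}
\end{gathered}
\end{equation}

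\begin{lem}\label{twin}
If every ear containing an edge of a cluster $\cD$ has order at most $1$, then $\cD$ is a star or a twin.
\end{lem}

\begin{proof}
All traces in $\cD$ are nonempty, since each edge lies on an ear. They are not all equal to one singleton $\{y\}$. Otherwise a shortest path in $\Gamma(\cG)-y$ from $Q-y$ to an outer vertex $w$ of $\cD$ would avoid the edges of $\cD$, and it could be continued as $w\,e\,w'e'y$ with $e,e'\in\cD$.

Call two edges of $\cD$ {\em neighbors} if they share an outer vertex. Suppose that some $e\in\cD$ has $|e^\circ|\ge2$ and at least two neighbors. Two neighbors $h,h'$ of $e$ form a chain $h\,w\,e\,w'h'$ unless they meet $e^\circ$ in the same single vertex. As every vertex of $e^\circ$ lies in a neighbor, the pairs that do form such a chain make a complete multipartite graph with at least two parts. So all neighbors of $e$ have the same trace $\{y\}$. A shortest chain from any further edge of $\cD$ to a neighbor of $e$ can be continued through $e$ to another neighbor, so that edge also has trace $\{y\}$.

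Therefore $e$ contains some $x\in Q-y$. The neighbors of $e$ have distinct outer parts of size $r-1\ge|e^\circ|$. So one of them, $h$, has an outer vertex $w'\notin e$, and $w'$ lies in another edge $h'\in\cD$. With $w\in e^\circ\cap h$, the ear $x\,e\,w\,h\,w'h'y$ has order $2$, a contradiction.

If $\cD$ is not a star, then it has an edge $e$ with $|e^\circ|\ge2$. This edge has only one neighbor $e'$, so $e^\circ\subseteq e'$. The same holds with $e$ and $e'$ interchanged, and $\cD$ is a twin.
\end{proof}

Suppose now that $Q$ is a clique with $k-a$ vertices in a closure, where $a\in\{2,3\}$. Every linear forest on $Q$ extends to a hamiltonian cycle of this clique. So for ears of positive order with no common edges or outer vertices,
\begin{equation}\label{forest}
\begin{gathered}
\text{if the pairs of ends are distinct and form a linear forest,}\\
\text{then the orders sum to at most $a-1$.}
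\end{gathered}
\end{equation}

\begin{lem}\label{two}
If a closure of $(\cG,\cH)$ has a clique $Q$ with $k-2$ vertices, then $|\cH|\le\binom{k-2}r+N$. If also $\cG=\cH$, then $n$ is good and $|\cH|\le\kappa_r(n,k)$.
\end{lem}

\begin{proof}
By~\eqref{forest} and Lemma~\ref{twin}, every cluster is a star or a twin. Suppose that there is a star, with outer vertex $w$. As $N\ge2$, there is a $(Q+w)$-ear through another outer vertex, and it uses no edge of the star. If $w$ is one of its ends, then it extends to a $Q$-ear of order at least $2$. Otherwise, by~\eqref{ends}, the star contains an ear of order $1$ with a different pair of ends. Both contradict~\eqref{forest}. So all clusters are twins.

Repeatedly delete an outer vertex that lies in at most one remaining edge of $\cH$, together with this edge. The remaining edges not inside $Q$ split into clusters, each with two edges and at least two outer vertices. This proves the first bound.

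Let $\cG=\cH$. If there is only one twin, then $N\le r-1$. If there are more, then by~\eqref{forest} and~\eqref{ends} each has $r-1$ outer vertices. The second statement follows.
\end{proof}

\begin{lem}\label{three}
Let $r\ge4$, let $n$ be bad, and let $\cG=\cH$. If a closure has a clique $Q$ with $k-3$ vertices, then $|\cH|\le\kappa_r(n,k)$.
\end{lem}

The proof takes the rest of this section. Write $\Gamma=\Gamma(\cH)$. There are $M:=N+1$ outer vertices, where $M\ge r+1$ and $M\not\equiv1\pmod{r-1}$. By~\eqref{forest}, no ear has order $3$ or more. Call an edge {\em touching} if its trace is nonempty. Every outer vertex lies on an ear, and hence in a touching edge.

\begin{claim}\label{nocycle}
No Berge cycle of length at least $4$ has only outer vertices.
\end{claim}

\begin{proof}
Suppose that $C$ is such a cycle. Two disjoint paths from $Q$ to $C$ form an ear with each of the two arcs of $C$. Both ears have order at most $2$. This forces $C=f\,v\,h\,w\,f'w'h'v'f$, where the edges $f$ and $f'$ contain distinct vertices $x$ and $y$ of $Q$, respectively.

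No path from $Q$ reaches $h$ while avoiding the rest of $C$, since it could be continued around $C$ to $x$ or $y$ through three vertices. In particular, $h$ is not touching. Suppose that $p\in h\setminus(f\cup f')$. A shortest path in $\Gamma-h$ from $p$ to $C\cup Q$ ends on $C$, and by symmetry we may assume that it ends at $f$, $v$, $v'$ or $h'$. This gives an ear $x\,f\dots p\,h\,w\,f'y$ of order at least $3$. So $h\subseteq(f\cup f')\setminus Q$, and the same holds for $h'$.

This set has at most $2r-2$ elements, so $h$ and $h'$ share a vertex $p$. But then $x\,f\,v\,h\,p\,h'w'f'y$ or $x\,f\,v'h'p\,h\,w\,f'y$ is an ear of order $3$.
\end{proof}

\begin{claim}\label{ordertwo}
Let $\cD$ be a maximal cluster that has $\nu$ outer vertices and contains an ear of order $2$. Suppose that $\nu=M$, or that all ears of order $2$ in $\cD$ have the same pair of ends. Then $|\cD|\le3\lfloor\nu/(r-1)\rfloor$.
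\end{claim}

\begin{proof}
Call a chain in $\cD$ {\em long} if it has at least four edges and both end edges are touching.

\medskip
{\bf Case 1:} there is no long chain. We first show that at most one edge of $\cD$ is not touching. Suppose that $f$ and $h$ are two such edges, and take a shortest chain between them. Choose $v\in f$ outside its second edge, $v'\in h$ outside its second last edge, and touching edges $g\ni v$ and $g'\ni v'$. None of these is on the chain, and $v\neq v'$. Hence $g=g'$, and by Claim~\ref{nocycle} the chain has just the two edges $f,h$. This holds for all choices, so $g$ contains the symmetric difference of $f$ and $h$. As $|g^\circ|\le r-1$, there are distinct $w,w'\in(f\cap h)\setminus g$. With a touching edge $g''\ni w$ we get the long chain $g\,v\,f\,w'h\,w\,g''$, a contradiction.

An edge that is not touching is the middle edge of an ear of order $2$. So $\cD$ contains an ear $x\,e\,v\,f\,v'e'y$ such that all edges of $\cD-f$ are touching. Every $g\in\cD-f$ that meets $f^\circ$ starts a chain with three edges that runs through $f$ to $e$ or to $e'$.

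We claim that $|\cD|=3$ or $f$ contains all outer vertices of $\cD$. If the latter fails, then some such $g$ has an outer vertex $p\notin f$, and $p$ lies in another edge $g'$. Putting $g'p$ in front of the chain from $g$ gives a long chain, unless $g'$ is its last edge. So $f,g,g'$ form a Berge cycle on three outer vertices. If $|\cD|\ge4$, then some fourth edge shares an outer vertex with one of these three. From it we can run through all three in two ways, ending at different edges. One of these two chains is long. This proves the claim.

If $\nu=M\ge r+1$, it follows that $|\cD|=3$, and we are done. So let all ears of order $2$ in $\cD$ have ends $x,y$. Then the traces of $e$ and $e'$ lie in $\{x,y\}$, so $\nu\ge r-1$. It remains to exclude $|\cD|\ge4$.

In that case every edge of $\cD-f$ has its outer part in $f$ and its trace in $\{x,y\}$. Each such outer part has at least $r-2\ge2$ vertices, and any two of them cover at least $r-1\ge3$. Take three such edges $h,h',h''$. As $3(r-2)>r$, we may assume that $h$ and $h'$ share an outer vertex $p$. There are distinct outer vertices $w\in h-p$ and $w''\in h''-p$, and the chain $h''w''f\,w\,h\,p\,h'$ is long, a contradiction.

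\medskip
From now on let $C=e_1w_1\dots e_s$ be a long chain. Both its end edges have the same trace $\{y\}$. An {\em exit} is an edge of $\cD$ that meets $Q-y$; by $2$-connectivity there is one. A path through outer vertices from an exit to its first node on $C$ gives an ear with each of the two parts of $C$, and both ears have order at most $2$. So if $s\ge5$, then $s=5$ and $e_3$ is the only exit. If $s=4$, then
\begin{equation}\label{exit}
\begin{gathered}
\text{every exit contains $w_2$, and every such path}\\
\text{from an exit other than $e_2,e_3$ ends at $w_2$.}
\end{gathered}
\end{equation}

{\bf Case 2:} there is exactly one exit $f$. Let $x\in f\cap Q-y$, $U:=f^\circ$ and $Q':=Q\cup U$. Then $|U|\le r-1$, and the edges of $\cD-f$ meet $Q'$ only in $U+y$. A $Q'$-ear of order at least $2$ in $\cD$ would form with $f$ either a $Q$-ear of order at least $3$ or a cycle forbidden by Claim~\ref{nocycle}. So by Lemma~\ref{twin}, $\cD$ consists of $f$, possibly the edge $U+y$, and some stars and twins with respect to $Q'$. We call these stars and twins {\em groups}.

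Each group has an edge containing $y$, because every outer vertex lies in a touching edge. Let $h,h'$ be two edges of a group, and let $v\in h\cap U$ and $v'\in h'\cap U$ be distinct. With $w\in h\setminus Q'$, the path $x\,f\,v\,h\,w\,h'v'$ has three outer vertices, so it cannot be continued to $y$. Thus
\begin{equation}\label{private}
\text{$v'$ lies in no edge of another group, and in no edge of $\cD\setminus\{f,h,h'\}$ containing $y$.}
\end{equation}

Suppose that a group has three edges $h,h',h''$. Then it is a star, $|U|=r-1\ge3$, and each of the three misses a different single vertex of $U+y$. We may assume that $y\in h''$. Choosing $v'\in h'\cap h''\cap U$ and $v\in h\cap U-v'$ contradicts~\eqref{private}. So every group has two edges.

Every group has an edge $h'$ whose outer vertices lie in no edge outside the group, apart from $f$. If one of its edges misses $U$, take that edge. Otherwise name the two edges so that $h\cap U\not\subseteq h'$, and use~\eqref{private}. The chosen edges, together with $U+y$ if it is present, have disjoint outer parts of size at least $r-1$. Hence $3\le|\cD|\le1+2\lfloor\nu/(r-1)\rfloor$, which implies the claim.

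\medskip
{\bf Case 3:} there are at least two exits. Then $s=4$, and all exits contain $z:=w_2$. We show that this case cannot occur.

Suppose that $e_2$ is an exit. Let $f'$ be another exit, and choose $x\in e_2\cap Q-y$ and $x'\in f'\cap Q-y$. We have $z\notin e_1$, since otherwise $x\,e_2w_1e_1z\,e_3w_3e_4y$ is an ear. As $|e_1^\circ|=r-1>|e_2^\circ-z|$, there is $v\in e_1^\circ\setminus e_2$. Take a shortest path in $\Gamma-e_1$ from $v$ to the set consisting of $y$, the nodes of $C$, and the exits. Wherever it ends, it yields an ear of order at least $3$:
\begin{itemize}
\item if it ends at $y$, $e_4$ or $w_3$, the ear $x'f'z\,e_2w_1e_1v\dots y$;
\item if it ends at $e_2$ or $w_1$, the ear $x'f'z\,e_2\dots v\,e_1y$;
\item if it ends at $e_3$, $z$ or an exit not on $C$, the ear $x\,e_2w_1e_1v\dots e_3w_3e_4y$.
\end{itemize}
So $e_2$ is not an exit, and by symmetry no exit is on $C$.

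Put $Q':=Q+z$, and let $\cD'\subseteq\cD$ be a maximal cluster with respect to $Q'$. If $\cD'$ contains an exit $f$, then it has no edge of $C$, by~\eqref{exit}. In this event no other edge of $\cD'$ contains $z$, since a chain in $\cD'$ from $f$ to such an edge could be continued by $z\,e_3w_3e_4y$.

So, whether or not $\cD'$ contains an exit, some exit is not in $\cD'$, and every $Q'$-ear of positive order in $\cD'$ can be taken to run from $z$ to $y$. That exit extends it to a $Q$-ear with one more outer vertex. Hence Lemma~\ref{twin} applies to $\cD'$, and its edges have distinct traces of equal size on $Q'$. An exit in $\cD'$ would have a larger trace than the other edges. So the traces are $\{y\}$ and $\{z\}$, and $\cD'$ has exactly $r-1$ vertices outside $Q'$.

It follows that $\nu\equiv1\pmod{r-1}$, so $\nu\ne M$. It also follows that each exit $f$ has $r-1\ge3$ vertices in $Q$. Then the ears $x\,f\,z\,e_3w_3e_4y$ with $x\in f\cap Q-y$ have different pairs of ends. This contradicts the hypothesis of the claim.
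\end{proof}

\begin{proof}[Proof of Lemma~\ref{three}]
Let $q$ be the number of maximal clusters, and let $E$ be the number of edges not inside $Q$.

Suppose that some ear has order $2$. If $q\ge2$, then by~\eqref{forest} all ears of positive order in the other clusters have the same ends as this ear, and consequently so do all ears of order $2$. By Lemma~\ref{twin} and~\eqref{ends}, a maximal cluster with no ear of order $2$ is then a twin with $r-1$ outer vertices. For every $q$, Claim~\ref{ordertwo} now gives $E\le3\lfloor M/(r-1)\rfloor$.

Otherwise all clusters are stars or twins. As $M\ge r+1$, we have $q\ge2$, and if $q=2$ then there is no star and $E=4$. Let $q\ge3$. If all traces have size at most $2$, then all clusters are twins with at least $r-2$ outer vertices, and $E\le2\lfloor M/(r-2)\rfloor$.

Finally, let some maximal cluster have distinct traces $Z,Z'$ of size at least $3$. Any two distinct pairs in $Q$ extend to a linear forest by a third pair that joins $Z$ to $Z'$. This is clear for disjoint pairs. For pairs $xy$ and $yz$, join a vertex of $Z\cup Z'$ outside $\{x,y,z\}$ to a vertex of the other set different from $y$. So by~\eqref{forest} and~\eqref{ends}, the other $q-1$ clusters are twins with $r-1$ outer vertices each. Since $M\not\equiv1\pmod{r-1}$, our cluster is not a star. Thus $E=2q\le3(q-1)\le3\lfloor M/(r-1)\rfloor$.
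\end{proof}

\section{Inequalities}\label{sec:ineq}

Write $F(s):=f_r(s,k)$. We have $F(1)=0$. The differences $F(s+1)-F(s)$ are periodic with period $k-2$, and they are nondecreasing for $1\le s\le k-2$. The first $r-1$ of them equal $1$, the rest of the period consists of numbers at least $2$, and a period sums to $\binom{k-1}r\ge2(k-2)$. Hence
\begin{equation}\label{F}
F(s)+F(s')\le F(s+s'-1)\qquad\text{and}\qquad F(s+1)\ge\max\{s,\,2s-r+1\}.
\end{equation}

\begin{lem}\label{hf}
Let $k\ge2r+1$. Then $h_r(n,k)<f_r(n,k)$. If $r\ge4$ or $k\ge17$, then $h_r(n,k)\le f^*_r(n,k)$.
\end{lem}

\begin{proof}
By convexity, $\binom sr\ge\binom tr+(s-t)\lambda$ and $\binom{k-1}r=\sum_{j=1}^{k-2}\binom j{r-1}\ge(k-2)\lambda$. So $F(s)\ge\binom tr+(s-t)\lambda$ for all $s\ge1$. Also $\binom{k-2}r-\binom{k-t}r\ge\binom{2t-1}r-\binom{t+1}r$. Together these give
\begin{equation}\label{diff}
\binom{k-2}r+F(n-k+1)-h_r(n,k)\ge\binom{2t-1}r-2t\lambda .
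\end{equation}
If $r\ge4$, then $t\ge4$ and
\[ \frac1\lambda\binom{2t-1}r=\frac{2t-1}r\prod_{i=0}^{r-2}\frac{2t-2-i}{t-i}\ge\frac{2t-1}r\cdot\frac32\cdot\frac53\cdot2^{r-3}\ge\frac{(2t-1)(r+1)}r\ge2t . \]
So $h_r(n,k)\le f_r^*(n,k)$, and~\eqref{gap} completes this case.

If $r=3$, the right-hand side of~\eqref{diff} equals $(t-1)(t^2-8t+3)/3$, which is positive for $t\ge8$. For every $t\ge3$ it is at least $-\binom{2t-1}2\ge-\binom{k-2}2$. So $h_3(n,k)\le\binom{k-1}3+F(n-k+1)<F(n)$.
\end{proof}

The function $u(a)$ is convex, since $\binom{k-a}r$ is convex, and $n-k+a$ and $\gamma(a)$ are positive, nondecreasing and convex.

\begin{lem}\label{uu}
Let $r\ge4$.

{\rm (i)} $u(3)\le f_r^*(n,k)$. If $k\le2r$, then $u(a)$ is decreasing for $3\le a\le a_0$.

{\rm (ii)} If $k\ge2r+1$ and $a\in\{3,4\}$, then $u(a)\le\max\left\{h_r(n,k),\binom{k-a+1}r\right\}$.
\end{lem}

\begin{proof}
(i) By~\eqref{F}, $u(3)=\binom{k-3}r+2(n-k)+6\le\binom{k-3}r+F(n-k+1)+r+5$. This is at most $f_r^*(n,k)$, because $\binom{k-3}{r-1}\ge\binom{r+1}2\ge r+3$. If $k\le2r$ and $a<a_0$, then $u(a)-u(a+1)=\binom{k-a-1}{r-1}-2>0$.

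(ii) We may assume that $a<t$ and $u(a)>h_r(n,k)$. Either $\gamma(a)=2$, or $r=a=\gamma(a)=4$ and $\lambda=\binom t3\ge2t$. In both cases $\gamma(a)(k-a+1)\le2t\gamma(a)\le r\lambda$. Since $u(a)>h_r(n,k)\ge(n-k+a)\lambda$, we get
\[ \binom{k-a}r=u(a)-(n-k+a)\gamma(a)\ge u(a)\left(1-\frac{\gamma(a)}\lambda\right)\ge u(a)\left(1-\frac r{k-a+1}\right). \]
This says that $u(a)\le\binom{k-a+1}r$.
\end{proof}

For $r=3$ and $a\ge3$, $u(a)$ agrees with the convex function $\binom{k-a}3+(n-k+a)\binom a2$. Comparing with its values at $2$ and $t$ gives
\begin{equation}\label{r3}
u(a)\le\max\left\{\binom{k-2}3+N,\ h_3(n,k)\right\}\qquad(r=3,\ 3\le a\le t).
\end{equation}

\section{Proofs of the main results}\label{sec:proof}

Only the upper bounds remain to be proved.

\subsection{Proof of Theorem~\ref{mainB} on $2$-connected hypergraphs}

Let $\cH$ be a $2$-connected $n$-vertex $r$-graph with $c(\cH)<k$, and let $k-a$ be the clique number of a closure of $(\cH,\cH)$. If the second alternative of Lemma~\ref{key} holds, then $n$ is good and $|\cH|<\kappa_r(n,k)$. If $a=2$, we use Lemma~\ref{two}. So assume that $a\ge3$ and $|\cH|\le u(\min\{a,t\})$. By convexity, $|\cH|\le\max\{u(3),h_r(n,k)\}$.

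Let $r=3$. If $n$ is bad, then $u(3)=\kappa_3(n,k)$. If $n$ is good, then $N$ is even and $\kappa_3(n,k)=\binom{k-2}3+N$, so~\eqref{r3} gives the bound.

Let $r\ge4$. If $n$ is good, then Lemma~\ref{uu}(ii) gives $|\cH|\le\max\{h_r(n,k),\binom{k-2}r\}$. If $n$ is bad and $a=3$, we use Lemma~\ref{three}. If $n$ is bad and $a\ge4$, then convexity and Lemma~\ref{uu}(ii) give
$|\cH|\le\max\{u(4),h_r(n,k)\}\le\max\{h_r(n,k),\binom{k-3}r\}$. \qed

\subsection{Proof of Theorem~\ref{mainA} on large blocks}

Let $\Phi(n):=f_r^*(n,k)$ if $r\ge4$ or $k\ge17$, and $\Phi(n):=\max\{f_3^*(n,k),h_3(n,k)\}$ otherwise. By~\eqref{gap} and Lemma~\ref{hf}, $\Phi(n)<F(n)$.

\begin{claim}\label{block}
Every admissible pair $(\cG,\cH)$ on $n\ge k$ vertices satisfies $|\cH|\le\Phi(n)$.
\end{claim}

\begin{proof}
By~\eqref{F}, $\binom{k-2}r+N\le f_r^*(n,k)$. So by Lemmas~\ref{key} and~\ref{two} we may assume that $|\cH|\le u(a)$ for some $3\le a\le a_0$. If $k\le2r$, then $r\ge4$, and Lemma~\ref{uu}(i) applies. If $k\ge2r+1$, then $u(a)\le\max\{f^*_r(n,k),h_r(n,k)\}$. For $r=3$ this follows from~\eqref{r3}, and for $r\ge4$ from convexity and Lemma~\ref{uu}(i). Now use Lemma~\ref{hf}.
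\end{proof}

Let $\cH$ be any $n$-vertex $r$-graph with $c(\cH)<k$. Let its blocks have orders $n_1\ge n_2\ge\cdots$. Let $z$ be the number of edges that are cut nodes of $\Gamma(\cH)$. Every other edge lies, with all its vertices, in a single block. Let $\cH_i$ be the family of these edges in the $i$th block, so that $|\cH|=\sum_i|\cH_i|+z$.

Root each component of $\Gamma(\cH)$ at a vertex, and call the node of a block nearest to the root its {\em top}. Every vertex other than a root is a non-top node of exactly one block. The $i$th block has $n_i$ such vertices if its top is an edge, and $n_i-1$ otherwise. Each of the $z$ cut edges is the top of some block. Therefore
\begin{equation}\label{count}
\sum_i(n_i-1)+z\le n-1 .
\end{equation}

If $n_i<k$, then $|\cH_i|\le\binom{n_i}r\le F(n_i)$. If $n_i\ge k$, then the $i$th block is the incidence graph of a hypergraph $\cG_i$ such that $(\cG_i,\cH_i)$ is admissible. So $|\cH_i|\le\Phi(n_i)<F(n_i)$ by Claim~\ref{block}. Since $F(2)=1$, \eqref{F} and~\eqref{count} yield
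\[ |\cH|\le|\cH_1|+F(n-n_1+1). \]
By~\eqref{F} this is at most $F(n)$, which is the bound of Theorem~\ref{fkl}.

If $b:=n_1\ge k$, we obtain $|\cH|\le\Phi(b)+F(n-b+1)<F(n)$. Finally,~\eqref{F} gives $f_r^*(b,k)+F(n-b+1)\le f_r^*(n,k)$, and the theorem follows. \qed

\medskip\noindent
{\bf Remark.} For $k\le2r$ the $r$-cliques of $H_{n,k,t}$ do not form a $2$-connected hypergraph, and we have not determined $\EG_r^{\rm 2c}(n,k)$ for all $n$. The proof does give $\EG_r^{\rm 2c}(n,k)=\kappa_r(n,k)$ when $r+5\le k\le2r$ and $N\le\frac12\binom{k-4}{r-1}$. Indeed, then $a_0\ge4$, $u(3)\le\binom{k-2}r+2$ and $u(4)\le\binom{k-3}r+4$, so Lemmas~\ref{key}, \ref{two}, \ref{three} and~\ref{uu}(i) suffice.

\end{document}
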